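\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\MS}{\mathrm{MString}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hc}{\hat c}
\newcommand{\tA}{\widetilde A}
\newcommand{\tf}{\widetilde f}
\newcommand{\tZ}{\widetilde Z}

\begin{document}

\title{Mock theta functions and secondary invariants\\ of string manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
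We compare two secondary versions of the Witten genus of a string manifold of dimension $4k-1$: the invariant of Bunke and Naumann, defined by index theory, and the invariant of Gaiotto and Johnson-Freyd, defined as the obstruction to integrality of a mock modular form. Taking for the shadow the theta series of the fibred sigma model, we prove that they are equal for all string manifolds with a free circle action, and for principal $SU(2)$-bundles with Wess--Zumino--Witten fibres. We show that every string bordism class of odd order in these dimensions contains a manifold with a free circle action. The comparison rests on the construction of a mock modular Witten genus with integer coefficients for every string manifold whose boundary carries such an action.

\section{Introduction}

Let $X$ be a closed spin manifold of dimension $4k$. Its \textit{Witten genus} is the following series in $q=e^{2\pi i\tau}$:
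\[
Z(X)=\langle \hat A(TX)\ch\mathcal E(TX),[X]\rangle,\qquad
\mathcal E(V)=\bigotimes_{n\geq1}S_{q^n}\big((V-\dim V)\otimes\CC\big).
\]
Throughout the paper $k\geq 1$, and $\kappa=1$ (resp. $\frac12$) if $k$ is even (resp. odd). By the index theorem, $\kappa Z(X)\in\ZZ[[q]]$. Recall that a \textit{string structure} on $X$ is a trivialization of the spin characteristic class $\la=p_1/2$. If $X$ has one, then $Z(X)$ lies in the space $\mathcal M_{2k}$ of holomorphic modular forms of weight $2k$ for $SL_2(\ZZ)$ \cite{Za}.

For manifolds with boundary these two properties are in conflict. The conflict produces invariants of closed string manifolds $M$ of dimension $4k-1$, with values in the group
\[
T_{2k}=\CC[[q]]/(\ZZ[[q]]+\mathcal M_{2k}).
\]
Two such invariants have been proposed. The first one, $b(M)$, was introduced by Bunke and Naumann \cite{BN}. It is computed from characteristic classes of a spin manifold bounded by $M$, see (\ref{eq:b}). It is a bordism invariant, it factors through topological modular forms, and it detects all $3$-torsion in $\pi_{4k-1}\tmf$.

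The second one is the \textit{secondary elliptic genus} of Gaiotto and Johnson-Freyd \cite{GJ}. Let $S(\tau)$ be the torus one-point function of the supercharge in the $N=(0,1)$ sigma model with target $M$, multiplied by $\eta(\tau)^{4k-1}$, and let $y=\operatorname{Im}\tau$. We call a real analytic function $\tf=\sum_{n\in\ZZ}f_n(y)q^n$ a \textit{completion} of $S$ if it transforms under $SL_2(\ZZ)$ with weight $2k$, if
\begin{equation}\label{eq:anomaly}
\frac{\partial\tf}{\partial\bar\tau}=-\frac{i}{2\sqrt y}\,S,
\end{equation}
and if each $f_n(y)$ has a limit $f_n$ as $y\to\infty$, which is zero for $n<0$. (In our normalization the square of the supercharge is the exponent of $\bar q$.) The series $f=\sum_n f_nq^n$ is called the \textit{holomorphic part} of $\tf$. It is a mock modular form in a generalized sense, with shadow $S$. Two completions differ by an element of $\mathcal M_{2k}$, hence the class
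\begin{equation}\label{eq:beta}
\beta=\kappa(f-h)\in T_{2k}
\end{equation}
does not depend on the completion. Here $h$ is half the generating series of the zero modes of the supercharge. The following two statements are predicted in \cite{GJ} on physical grounds.
\begin{enumerate}
\item[(I)] If $M$ bounds a string manifold $X$, then the Witten genus of $X$ is the holomorphic part $f$ of a completion of $S$, and $\kappa(f-h)$ has integer coefficients.
\item[(II)] For any $M$ one has $\beta=b(M)$.
\end{enumerate}

In \cite{GJ} the first prediction is tested on the cigar, and the second one on $T^3$ and $S^3$. Holomorphic anomalies of particular noncompact targets were computed in \cite{T}, \cite{ES}, \cite{HLM}, \cite{GMN}, and were related to $\eta$-invariants in \cite{DJR}. Definitions of the secondary invariant of a field theory in the spirit of Atiyah--Patodi--Singer, rather than by (\ref{eq:anomaly}), are given in \cite{Y}, \cite{TY}. For chiral theories the analogue of (II) is still used as a hypothesis, see \cite[\S6.3.1]{C}. As far as we know, neither (I) nor (II) has been established for a family of targets with arbitrary base in higher dimensions.

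In the present paper we prove (I) and (II) for all closed string manifolds with a free circle action (Theorem \ref{th:main}). No relation between the action and the string structure is assumed. Since sigma models have not been constructed mathematically, the function $S$ has to be specified. We use the expression in which the fibre is treated exactly and the base by the index theorem, as is usual for fibred models, cf. \cite{DS}, \cite{IS}. Thus $S$ is a Siegel theta series of a lattice of signature $(1,1)$, whose arguments are cohomology classes of the base $B=M/S^1$, see (\ref{eq:S}). Its completion comes from a Zwegers modification \cite{Zw} of a rank one mock theta function $A$, and (II) takes the form
\[
b(M)=\kappa\Big(\Big\langle \hat A(TB)\ch\mathcal E(TB)\Big(A(\tau;c,\hc)-\frac{e^{-2G_2c\hc}}{c}\Big),[B]\Big\rangle-h\Big).
\]
Here $c$ is the Euler class of $M\to B$, the class $\hc$ is determined by the string structure, and $G_2$ is the Eisenstein series of weight $2$.

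In Section 5 we show that, away from the prime $2$, these manifolds exhaust string bordism in dimensions $4k-1$. Consequently all the $3$-torsion seen by $b$ is seen by mock modular forms, including that in $\pi_{27}\tmf$. In Section 6 we prove (II) for principal $SU(2)$-bundles with the shadow of the fibred Wess--Zumino--Witten model, which contains the $S^3$ example of \cite{GJ} as the case where the base is a point. There we also extend the construction in (I) to complements of normal crossing divisors, where mock modular forms of higher depth appear.

Two limitations should be stated. Formulas (\ref{eq:S}), (\ref{eq:h}) and (\ref{eq:Swzw}) are definitions: we do not derive them from a path integral. Also, we do not settle (I) and (II) for targets without such a fibration, and we do not determine which classes of even order contain circle bundles.

\section{Mock theta functions}

Fix a \textit{type} $\ep\in\{0,1\}$ and a \textit{radius} $R>0$, and let
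\[
\Gamma_\ep=\{(a,w)\ |\ w\in\ZZ,\ a\in\ZZ+\ep(w+1)/2\}.
\]
This set is stable under $(a,w)\mapsto(-a,-w)$, and $aw\in\ZZ$ on it. For $(a,w)\in\Gamma_\ep$ and complex variables $u,v$ put
\[
p_\pm=\tfrac12(a/R\pm wR),\qquad u_\pm=Ru\pm v/R,
\]
so that $aw=p_+^2-p_-^2$ and $au+wv=p_+u_++p_-u_-$. We shall use the Eisenstein series
$G_{2j}=-B_{2j}/4j+\sum_{n,d\geq1}d^{2j-1}q^{nd}$, where the $B_{2j}$ are Bernoulli numbers. Recall that $G_{2j}\in\mathcal M_{2j}$ for $j\geq2$, and that $G_2+1/8\pi y$ transforms with weight $2$.

Let $A_0(u)=\frac12\coth(u/2)$ if $\ep=0$, and $A_0(u)=1/(2\sinh(u/2))$ if $\ep=1$. Define the mock theta function
\begin{equation}\label{eq:A}
A(\tau;u,v)=A_0(u)-\sideset{}{'}\sum_{w\geq1,\ a\geq R^2w}(-1)^{\ep w}q^{aw}\big(e^{au+wv}-e^{-au-wv}\big).
\end{equation}
Here and further $(a,w)\in\Gamma_\ep$, and the prime means that the terms with $a=R^2w$ are multiplied by $\frac12$. The series converges for $|\operatorname{Re}u|<2\pi y$. If $R^2$ is an integer and $\ep=0$, it is an Appell--Lerch sum.

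Let $E(s)=2\int_0^se^{-\pi t^2}dt$, regarded as an entire function, and let $\sgn0=0$. Following \cite{Zw}, define the \textit{modification} $\tA=A+\frac12A_\add$, where
\[
A_\add=\sum_{\Gamma_\ep}(-1)^{\ep w}\Big\{\sgn p_--E\Big(2\sqrt y\,p_-+\frac{u_-}{4\pi\sqrt y}\Big)\Big\}q^{aw}e^{au+wv}.
\]
Since $4p_-^2+2aw=a^2/R^2+w^2R^2$, this series converges locally uniformly, and it is entire in $u,v$. We shall also need the theta series
\begin{equation}\label{eq:theta}
\vartheta(\tau;u,v)=e^{-u_-^2/16\pi y}\sum_{\Gamma_\ep}(-1)^{\ep w}\Big(p_--\frac{u_-}{8\pi y}\Big)q^{p_+^2}\bar q^{\,p_-^2}e^{p_+u_+}.
\end{equation}

\begin{theorem}\label{th:A}
\begin{enumerate}
\item[(a)] One has $\partial\tA/\partial\bar\tau=-\frac{i}{2\sqrt y}\vartheta$.
\item[(b)] Let $\Lambda=\ZZ+\ZZ\tau$, and let $\psi(\omega)=1$ for $\omega\in2\Lambda$ and $\psi(\omega)=(-1)^\ep$ for other $\omega\in\Lambda$. Then
\[
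\tA=e^{uv/4\pi y}\sum_{\omega\in\Lambda}\frac{\psi(\omega)}{u+2\pi i\omega}\exp\Big(-\frac{\pi R^2|\omega|^2}{y}+\frac{iR\bar\omega u_+}{2y}\Big).
\]
\item[(c)] The function $P=u\,e^{2G_2uv}\tA$ is an even power series in $u,v$, and $P\equiv1\bmod u$. Its homogeneous part of degree $j$ transforms under $SL_2(\ZZ)$ with weight $j$.
\end{enumerate}
\end{theorem}

This is a variant of the results of \cite[Chapter 2]{Zw}, and lattice sums as in (b) are known from \cite{T}, \cite{ES}, \cite{HLM}. We give a proof, since we need a version that is holomorphic in $u,v$.

\begin{proof}
Let $s=2\sqrt y\,p_-+u_-/4\pi\sqrt y$. Claim (a) follows by termwise differentiation, using
\[
\pi s^2=4\pi yp_-^2+p_-u_-+\frac{u_-^2}{16\pi y},\qquad
\frac{\partial s}{\partial\bar\tau}=\frac{i}{2\sqrt y}\Big(p_--\frac{u_-}{8\pi y}\Big).
\]

By analytic continuation it suffices to prove (b) for $-2\pi y<\operatorname{Re}u<0$. Put $e_w=1$ for $w\geq0$ and $e_w=-1$ for $w<0$. Expanding $A_0$ in a geometric series, we obtain
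\[
\tA=\sum_{\Gamma_\ep}(-1)^{\ep w}\varphi_w(a),\qquad
\varphi_w(a)=-\tfrac12\big(E(s)+e_w\big)q^{aw}e^{au+wv}.
\]
Each $\varphi_w$ is a Schwartz function of $a\in\RR$: the factor $E(s)+e_w$ decays like a Gaussian as $e_wa\to-\infty$, and $q^{aw}e^{au}$ decays exponentially as $e_wa\to+\infty$. For $m\in\ZZ$ let $\omega=m+w\tau$ and $t=u+2\pi i\omega$. Integrating by parts and substituting $a=Rs/\sqrt y+wR^2-Ru_-/4\pi y$, we get
\[
\int_\RR\varphi_w(a)e^{2\pi ima}da
=\frac1t\exp\Big(\frac{R^2t^2}{4\pi y}+t\Big(wR^2-\frac{Ru_-}{4\pi y}\Big)+wv\Big).
\]
Since $t+4\pi yw=u+2\pi i\bar\omega$, the exponent equals
$uv/4\pi y-\pi R^2|\omega|^2/y+iR\bar\omega u_+/2y$.
Poisson summation over $a\in\ZZ+\ep(w+1)/2$ introduces the sign $(-1)^{\ep m(w+1)}$. Its product with $(-1)^{\ep w}$ is $\psi(\omega)$, which proves (b).

By (b) we have
\[
P=e^{2(G_2+1/8\pi y)uv}\Big(1+\sum_{\omega\neq0}\frac{\psi(\omega)\,u}{u+2\pi i\omega}\,e^{-\pi R^2|\omega|^2/y+iR\bar\omega u_+/2y}\Big).
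\]
This shows that $P$ is an even power series, congruent to $1$ modulo $u$. An element $\gamma\in SL_2(\ZZ)$ with automorphy factor $J$ replaces $\Lambda$ by $J^{-1}\Lambda$ and $y$ by $y/|J|^2$. Hence $P(\gamma\tau;u/J,v/J)=P(\tau;u,v)$, which proves (c).
\end{proof}

The next lemma shows that holomorphic parts are obtained by replacing $\tA$ by $A$. It applies because the Taylor coefficients of $A-1/u$, as well as all polynomials in the $G_{2j}$, are $q$-series with polynomially bounded coefficients.

\begin{lemma}\label{lem:limit}
Let $\sum_n\Psi_n(y)q^n$ be the product of a series in $\CC[[q]]$ with polynomially bounded coefficients and of $r\geq1$ Taylor coefficients at $u=v=0$ of functions $A_\add$, of any types and radii. Then $\Psi_n(y)\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
A Taylor coefficient of $A_\add$ has the form $\sum\phi(a,w;y)q^{aw}$, where each $\phi(a,w;y)$ tends to $0$ as $y\to\infty$, and
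$|\phi|\leq C(1+|a|+|w|)^Ne^{-2\pi p_-^2}$ for $y\geq1$. Only tuples $(a_i,w_i)_{i\leq r}$ with $\sum a_iw_i\leq n$ contribute to $\Psi_n$. For them
$4\sum p_{-,i}^2\geq\sum(a_i^2/R_i^2+w_i^2R_i^2)-2n$, so dominated convergence applies.
\end{proof}

\section{The Bunke--Naumann invariant}

Introduce the following notation:
\[
g(x)=\exp\sum_{j\geq2}\frac{2G_{2j}}{(2j)!}x^{2j},\qquad
\Pi(\zeta)=\prod_{n\geq1}\frac{(1-q^n)^2}{(1-q^n\zeta)(1-q^n\zeta^{-1})},
\]
and $\sigma(x)=(e^{x/2}-e^{-x/2})/\Pi(e^x)$. Then $x/\sigma(x)=e^{G_2x^2}g(x)$, see \cite{Za}. For a real virtual vector bundle $V$ with Pontryagin roots $x_j^2$, let $\Theta(V)=\prod_jg(x_j)$. We have
\begin{equation}\label{eq:Phi}
\Phi(V):=\hat A(V)\ch\mathcal E(V)=\Theta(V)\,e^{G_2p_1(V)}.
\end{equation}
The component of $\Theta(V)$ in $H^{2j}$ has coefficients in $\mathcal M_j$.

Let $M$ be a closed string manifold of dimension $4k-1$, and let $W$ be a compact spin manifold with $\partial W=M$ as spin manifolds. The string structure of $M$ lifts $\la(TW)$ to a class $\la_W\in H^4(W,M;\ZZ)$. Put
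\begin{equation}\label{eq:b}
b_W=\big\langle\Theta(TW)\big(e^{2G_2\la_W}-1\big),[W,M]\big\rangle,\qquad
b(M)=\kappa\,b_W\in T_{2k}.
\end{equation}
If $W'$ is another choice and $X=W\cup(-W')$, then $b_W-b_{W'}=Z(X)-\langle\Theta(TX),[X]\rangle$. Hence $b(M)$ is well defined. It is additive, $b(-M)=-b(M)$, and it vanishes on string boundaries.

This is the invariant $b^{geom}$ of \cite[\S1.3]{BN}, up to the choice of an overall sign. Indeed, there one integrates over $W$ the Chern--Weil form of (\ref{eq:Phi}), in which $p_1$ is replaced by a compactly supported representative of $2\la_W$. That integral differs from $b_W$ by the integral of the form $\Theta$, which lies in $\mathcal M_{2k}$.

We shall use the following theorem of Zhang \cite{Zh1}. Recall that a spin manifold $B$ of dimension $8j+2$ has a mod $2$ index $\operatorname{ind}_2(B,F)$ for each real vector bundle $F$ on it. This is the parity of the complex dimension of the kernel of the twisted Dirac operator on positive spinors.

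\begin{theorem}[Zhang]\label{th:Zhang}
Let $K$ be a closed spin$^c$ manifold of dimension $8j+4$ with determinant class $\xi$. Let $B\subset K$ be a submanifold dual to $\xi$, with the induced spin structure. Then for every real vector bundle $F$ on $K$ one has
\[
\langle\hat A(TK)e^{\xi/2}\ch(F\otimes\CC),[K]\rangle\equiv\operatorname{ind}_2(B,F|_B)\mod2 .
\]
\end{theorem}

\section{The secondary elliptic genus of circle bundles}

Let $M$ be a closed string manifold of dimension $4k-1$ with a free circle action. Then $M$ is the boundary of the disc bundle $\pi:D\to B$ of a complex line bundle $L$ over $B=M/S^1$. We orient $B$ so that $M=\partial D$ as oriented manifolds, and let $c=c_1(L)$.

For $\ep=0,1$ consider the bundle $N=\pi^*(TB\oplus\ep L)$ on $D$. Since $\pi^*L$ has a tautological section on $M$, the bundle $N|_M$ is stably isomorphic to $TM$, and so it has a spin structure. The obstruction to extending this structure over $D$ lies in $H^2(D,M;\ZZ/2)$ and is detected on a fibre. Adding $\pi^*L$ changes it by the Thom class $U$. Hence on each component of $B$ it vanishes for exactly one $\ep$, the \textit{type} of $M$. We assume that the type is the same on all components; otherwise one treats them separately. Thus $w_2(B)\equiv\ep c$, and for $\ep=0$ the base is a spin manifold.

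The string structure of $M$ lifts $\la(N)$ to a class in $H^4(D,M;\ZZ)$. This class has the form $U\pi^*x$ for a unique $x\in H^2(B;\ZZ)$, which plays the role of the T-dual Euler class, cf. \cite{BH}. Letting $\hc=x-\ep c/2$ and restricting to $B$, we obtain in rational cohomology
\begin{equation}\label{eq:p1}
p_1(TB)=2c\hc .
\end{equation}
For $(a,w)\in\Gamma_\ep$ the class $ac+w\hc-\ep c/2$ is integral. By the index theorem for spin$^c$ manifolds, and since $\dim B\equiv2\bmod4$, we have
\begin{equation}\label{eq:I}
I(a,w):=\langle\Phi(TB)e^{ac+w\hc},[B]\rangle\in\ZZ[[q]],\qquad I(-a,-w)=-I(a,w).
\end{equation}

Fix $R>0$, and define the \textit{shadow} of $M$ by
\begin{equation}\label{eq:S}
S_M=\langle\Phi(TB)\,\vartheta(\tau;c,\hc),[B]\rangle .
\end{equation}
The term $(a,w)$ of (\ref{eq:theta}) describes strings with momentum $a$ and winding number $w$ along a fibre of radius $R$. On them the fibre part of the supercharge has the eigenvalue $p_-$. The terms containing $u_-$ are the curvature corrections, which for $w=0$ and $\hc=0$ are familiar from the $\eta$-form of a circle bundle \cite{BC}, \cite{Zh2}.

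The zero modes are the harmonic spinors on $B$ in the sectors with $p_-=0$. Accordingly, we let
\begin{equation}\label{eq:h}
h=\alpha+\sum_{w\geq1,\ a=R^2w}q^{aw}I(a,w).
\end{equation}
Here $\alpha=0$ unless $\ep=0$ and $k$ is odd. In that case $\alpha\in\ZZ[[q]]$ is a lift of the series $\operatorname{ind}_2(B,\mathcal E(TB))$, formed from the real bundles whose complexifications are the coefficients of $\mathcal E(TB)$. Only the class of $\kappa h$ modulo $\ZZ[[q]]$ matters.

Let $W$ be a compact spin manifold with $\partial W=-M$. Form the closed manifold $K=W\cup_MD$, with the inclusion $\iota:B\to K$. Extend $\pi^*L$ trivially over $W$ to a line bundle on $K$. We denote by $\xi$ both this bundle and its Chern class, and let $V=TK-\xi$. Then $V|_W$ is stably $TW$, and $V|_B=TB$. Define a linear map
\[
\rho:\CC\oplus u\CC[[u,v]]\to H^*(K;\CC),\qquad\rho(1)=1,\quad\rho(u\phi)=\iota_!\,\phi(c,\hc).
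\]
It is a ring homomorphism, because $\iota_!\phi\cdot\iota_!\phi'=\iota_!(c\phi\phi')$. The \textit{modified Witten genus} of $W$ is
\begin{equation}\label{eq:Z}
\tZ(W)=\langle\Phi(V)\,\rho(u\tA),[K]\rangle .
\end{equation}
By Lemma \ref{lem:limit}, its holomorphic part is $Z(W)=\langle\Phi(V)\rho(uA),[K]\rangle$. If $M$ is empty, this is the usual Witten genus.

\begin{theorem}\label{th:main}
Let $M$ be a closed string manifold of dimension $4k-1$ with a free circle action, and let $R>0$.
\begin{enumerate}
\item[(a)] The function
\[
\tf_M=\Big\langle\Phi(TB)\Big(\tA(\tau;c,\hc)-\frac{e^{-2G_2c\hc}}{c}\Big),[B]\Big\rangle
\]
is a completion of $S_M$. (The expression in parentheses is a power series in $c,\hc$.) Its holomorphic part is
\[
f_M=\Big\langle\Phi(TB)\Big(A_0(c)-\frac{e^{-2G_2c\hc}}{c}\Big),[B]\Big\rangle
-2\sideset{}{'}\sum_{w\geq1,\ a\geq R^2w}(-1)^{\ep w}q^{aw}I(a,w).
\]
\item[(b)] If $X$ is a compact string manifold with $\partial X=-M$, then $\tZ(X)$ is a completion of $S_M$. Both $Z(X)$ and $\kappa(Z(X)-h)$ lie in $\ZZ[[q]]$.
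\item[(c)] The manifold $M$ is a spin boundary, and the class $\beta(M)=\kappa(f_M-h)\in T_{2k}$ is equal to $b(M)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, in which $W$ is any compact spin manifold with $\partial W=-M$. Note first that, by (\ref{eq:Phi}) and (\ref{eq:p1}),
\begin{equation}\label{eq:fP}
\tf_M=\Big\langle\Theta(TB)\,\frac{P-1}{u}(c,\hc),[B]\Big\rangle .
\end{equation}

\begin{lemma}\label{lem:glue}
One has $\tZ(W)=\tf_M+b_W+\langle\Theta(V),[K]\rangle$.
\end{lemma}

\begin{proof}
The bundle $V+\ep\xi$ is stably $TW$ on $W$ and $N$ on $D$, and the spin structures of these two bundles agree on $M$. Hence it is a spin bundle on $K$, with a string structure along $M$. Its class $\la$ is therefore the sum of the images in $H^4(K)$ of $\la_W$ and of $U\pi^*x$. Since $\xi^2=\iota_!c$, we obtain
\[
p_1(V)=2\la_W+2\iota_!\hc=2\la_W+2\rho(uv).
\]
As $\rho$ is multiplicative, (\ref{eq:Phi}) gives $\Phi(V)\rho(u\tA)=\Theta(V)e^{2G_2\la_W}\rho(P)$. The class $\la_W$ restricts to zero on $B$, so it annihilates the image of $\iota_!$. Consequently
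\[
e^{2G_2\la_W}\rho(P)=\iota_!\Big(\frac{P-1}{u}(c,\hc)\Big)+\big(e^{2G_2\la_W}-1\big)+1 .
\]
Multiply by $\Theta(V)$, evaluate on $[K]$, and use (\ref{eq:fP}) and (\ref{eq:b}).
\end{proof}

\begin{lemma}\label{lem:int}
Both $Z(W)$ and $\kappa(Z(W)-h)$ lie in $\ZZ[[q]]$.
\end{lemma}

\begin{proof}
By (\ref{eq:A}) and (\ref{eq:I}) we have
\begin{equation}\label{eq:ZW}
Z(W)=I_K-2\sideset{}{'}\sum_{w\geq1,\ a\geq R^2w}(-1)^{\ep w}q^{aw}I(a,w),
\end{equation}
where $I_K=\langle\Phi(V)\,\xi A_0(\xi),[K]\rangle$. The product $\hat A(V)\,\xi A_0(\xi)$ equals $\hat A(TK)\cosh(\xi/2)$ for $\ep=0$, and $\hat A(TK)$ for $\ep=1$. Since $\dim K$ is divisible by $4$, in both cases
\[
I_K=\langle\hat A(TK)\,e^{(1-\ep)\xi/2}\ch\mathcal E(V),[K]\rangle .
\]

If $\ep=1$, then $K$ is spin and the coefficients of $\mathcal E(V)$ are real bundles, so $\kappa I_K\in\ZZ[[q]]$. If $\ep=0$, then $V$ is spin, so $K$ is a spin$^c$ manifold with determinant class $\xi$, and $I_K\in\ZZ[[q]]$. In this case the spin structure induced on $B$ is that of $V|_B=TB$, which is the given one. Hence, for odd $k$, Theorem \ref{th:Zhang} gives $I_K\equiv\alpha\bmod2$.

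In all cases, therefore, $I_K$ and $\kappa(I_K-\alpha)$ are integral. In (\ref{eq:ZW}) the terms with $a>R^2w$ are even, and the terms with $a=R^2w$ are congruent modulo $2$ to the sum in (\ref{eq:h}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:A}(c), the homogeneous part of degree $j$ of $(P-1)/u$ has weight $j+1$. Since $\dim B=2(2k-1)$, formula (\ref{eq:fP}) shows that $\tf_M$ has weight $2k$. Equation (\ref{eq:anomaly}) follows from Theorem \ref{th:A}(a). The formula for $f_M$ follows from Lemma \ref{lem:limit}, (\ref{eq:A}) and (\ref{eq:I}). This proves (a).

If $W=X$ is a string manifold, then $\la_W=0$. By Lemma \ref{lem:glue}, $\tZ(X)-\tf_M\in\mathcal M_{2k}$. Hence (b) follows from (a) and Lemma \ref{lem:int}.

Recall that a closed spin manifold is a spin boundary if all its Stiefel--Whitney numbers and $KO$-characteristic numbers vanish \cite{ABP}. For $M$ the former vanish because $M=\partial D$, and the latter because $KO_{4k-1}=0$. So there exists a spin manifold $W$ with $\partial W=-M$. Taking holomorphic parts in Lemma \ref{lem:glue} and applying Lemma \ref{lem:int}, we obtain in $T_{2k}$
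\[
0=\kappa(Z(W)-h)=\kappa(f_M-h)+\kappa\,b_W=\beta(M)+b(-M).
\]
This proves (c).
\end{proof}

\begin{corollary}\label{cor:inv}
The class $\beta(M)$ depends neither on the radius nor on the circle action, but only on the string bordism class of $M$. The shadow $S_M$ has a completion with $\kappa(f-h)\in\ZZ[[q]]$ if and only if $b(M)=0$. \qed
\end{corollary}

\begin{example}
Let $k=1$ and $\ep=0$, so that $B$ is a spin surface, and let $c$ and $x$ have degrees $d$ and $j$. With $E_2=-24G_2$ we get
\[
f_M=\frac{d-jE_2}{12}-2\sideset{}{'}\sum_{w\geq1,\ a\geq R^2w}(ad+wj)\,q^{aw},\qquad
\beta(M)=\frac{d-j}{24}+\frac{\operatorname{Arf}(B)}{2}.
\]
For $T^3$ with its Lie framing this gives $\frac12$. For the Hopf fibration with $j=R^2=m$ it gives $(1-m)/24$, which is, up to orientation, the value found in \cite{GJ} for $S^3$ with flux $m-1$. For $m=2$ we obtain $24f_M=-2+96q+192q^2+144q^3+\cdots$, the expansion of $\eta^3$ times the mock modular form of Mathieu moonshine.
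\end{example}

\section{String bordism classes of circle bundles}

Recall that the group $\MS_{4k-1}$ is finite and has no $p$-torsion for $p\geq5$, see \cite[\S1.4]{BN}.

\begin{theorem}\label{th:odd}
Every element of odd order in $\MS_{4k-1}$ is represented by a manifold with a free circle action of type $0$.
\end{theorem}

Let $\mathcal L$ be the universal line bundle on $\CC P^\infty$, and let $C$ be the Thom spectrum of the virtual bundle $\CC-\mathcal L$. It has one cell in each dimension $0,2,4,\dots$. Denote by $i:S^0\to C$ the inclusion of the bottom cell.

\begin{lemma}\label{lem:transfer}
If $[M]$ lies in the kernel of $i_*:\MS_{4k-1}\to\MS_{4k-1}(C)$, then $M$ is string bordant to a manifold with a free circle action of type $0$.
\end{lemma}

\begin{proof}
By the Pontryagin--Thom construction, $M$ bounds a compact manifold $X$ with a line bundle $\xi$, trivialized on $M$, and with a string structure on $TX-\xi$ extending that of $M$. Extend the trivialization to a section of $\xi$ transversal to the zero section, and let $B$ be its zero set. The normal bundle of $B$ is $L=\xi|_B$, so $TB=(TX-\xi)|_B$ is a string bundle. Remove from $X$ an open tubular neighbourhood of $B$. On the remaining part $\xi$ is trivialized, so this part is a string bordism from $M$ to the circle bundle of $L$. The spin structure of the latter is pulled back from $TB$, hence has type $0$.
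\end{proof}

\begin{lemma}\label{lem:pi}
After localization at $3$ one has $\pi_3(C)=\pi_7(C)=0$.
\end{lemma}

\begin{proof}
The non-zero $3$-local stable stems in degrees $1,\dots,7$ are $\pi_3\cong\pi_7\cong\ZZ/3$. Hence, for the skeleta of $C$, the group $\pi_3(C^{(2)})$ has order at most $3$, and $\pi_7(C^{(6)})$ has order at most $9$. The Chern character of the $K$-theory Thom class of $C$ is the cohomology Thom class times
\[
\frac{t}{e^t-1}=1-\frac t2+\frac{t^2}{12}-\frac{t^4}{720}+\cdots,
\]
where $t$ generates $H^2(\CC P^\infty)$. If $n$ annihilates the attaching map of the $8$-cell, then $n$ times the generator of $H_8(C)$ is spherical. By integrality of the Chern character on spheres, $n/720$ is $3$-integral, that is, $9$ divides $n$. So this attaching map generates $\pi_7(C^{(6)})$, and $\pi_7(C)=0$. The same argument with the coefficient $1/12$ gives $\pi_3(C)=0$.
\end{proof}

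\begin{proof}[Proof of Theorem \ref{th:odd}]
An element of odd order is $3$-primary, so by Lemma \ref{lem:transfer} it suffices to show that $i_*=0$ after localization at $3$. Let $Y=S^0\cup e^4\cup e^8$ be the $8$-skeleton of the $3$-local Brown--Peterson spectrum $BP$. By Lemma \ref{lem:pi} the map $i$ extends over $Y$. Hence $i_*$ factors through $\pi_{4k-1}(\MS\wedge Y)$. By a theorem of Hovey and Ravenel \cite{HR}, the spectrum $\MS\wedge Y$ is a wedge of suspensions of $BP$. These suspensions are even, since the rational homology of $\MS\wedge Y$ is even. Therefore $\pi_{4k-1}(\MS\wedge Y)=0$.
\end{proof}

By \cite[\S1.4]{BN}, the invariant $b$ factors through a homomorphism on $\pi_{4k-1}\tmf$ that is injective on the $3$-torsion, and $\MS_{27}$ contains a $3$-primary class on which $b$ has order $3$. Combining this with Theorems \ref{th:main} and \ref{th:odd}, we obtain the following corollary.

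\begin{corollary}
\begin{enumerate}
\item[(a)] For every closed string manifold $M'$ of dimension $4k-1$ there is a string manifold $M$ with a free circle action, such that $[M]-[M']$ is $2$-primary. The $3$-primary part of the class of $M'$ in $\pi_{4k-1}\tmf$ vanishes if and only if that of $\beta(M)$ does.
\item[(b)] There is a $27$-dimensional string manifold $M$ with a free circle action, such that $\beta(M)$ has order $3$. In particular, no mock modular form with shadow $S_M$ has integer coefficients. \qed
\end{enumerate}
\end{corollary}

\section{Remaining cases}

\subsection{Case of principal $SU(2)$-bundles}

Let $B$ be a closed connected spin manifold of dimension $4k-4$, and let $F$ be a rank two complex vector bundle on $B$ with structure group $SU(2)$ and Chern roots $\pm z$. Even power series in $z$ are thus cohomology classes on $B$. Orient $F$ so that its Euler class is $z^2$. The disc bundle $D$ of $F$ is a spin manifold, and $M=\partial D$ is the associated principal bundle. Given a string structure on $M$, we have $\la_D=(m-1)U$ for a unique integer $m$, where $U$ is the Thom class. Restriction to $B$ gives
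\begin{equation}\label{eq:level}
p_1(TB)=2(m-2)z^2 .
\end{equation}

Assume that $m\geq2$, and let $\theta_r(z)=\sum_{n\equiv r\bmod2m}q^{n^2/4m}e^{nz}$. By the Weyl--Kac formula \cite{K}, the normalized characters $\chi_1,\dots,\chi_{m-1}$ of the integrable $\widehat{s\ell}_2$-modules of level $m-2$ are given by
\[
\eta^3\chi_r(z)=\frac{\theta_r(z)-\theta_{-r}(z)}{\sigma(2z)},\qquad
\eta^3\chi_r(0)=\sum_{n\equiv r\bmod2m}n\,q^{n^2/4m}.
\]
In the fibred Wess--Zumino--Witten model the bundle is coupled to the left-moving currents, cf. \cite{DS}. The supercharge has no zero modes, so $h=0$, and the shadow is
\begin{equation}\label{eq:Swzw}
S=\frac1{\sqrt m}\sum_{r=1}^{m-1}\langle\Phi(TB)\,\eta^3\chi_r(z),[B]\rangle\ \overline{\eta^3\chi_r(0)} .
\end{equation}
In this subsection $A$, $\vartheta$ and $P$ are taken with $\ep=0$ and $R=\sqrt m$.

\begin{theorem}\label{th:wzw}
The function
\[
\tf=\Big\langle\Theta(TB)\,\frac{g(2z)P(\tau;z,mz)-g(z)^2}{z^2},[B]\Big\rangle
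\]
is a completion of the shadow (\ref{eq:Swzw}), and its holomorphic part $f$ satisfies $\kappa f=b(M)$ in $T_{2k}$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:A}(c), the fraction is an even power series in $z$, and $\tf$ has weight $2k$. For $(u,v)=(z,mz)$ we have $u_-=0$. The substitution $n=a+mw$, $n'=a-mw$ identifies $\Gamma_0$ with the set of pairs of integers $n\equiv n'\bmod2m$. Therefore
\[
\vartheta(\tau;z,mz)=\frac1{2\sqrt m}\sum_{r=1}^{m-1}\big(\theta_r(z)-\theta_{-r}(z)\big)\,\overline{\eta^3\chi_r(0)} .
\]
By (\ref{eq:level}) we have $\Theta(TB)g(2z)e^{2mG_2z^2}/z=2\Phi(TB)/\sigma(2z)$. Hence Theorem \ref{th:A}(a) gives (\ref{eq:anomaly}), and by Lemma \ref{lem:limit} $\tf$ is a completion.

Since $TD$ is the pull-back of $TB\oplus F$ and $U^2=Uz^2$, formula (\ref{eq:b}) gives
\[
b_D=\Big\langle\Theta(TB)\,g(z)^2\,\frac{e^{2(m-1)G_2z^2}-1}{z^2},[B]\Big\rangle .
\]
Subtracting, we find
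\[
f-b_D=\langle\Phi(TB)\,\Psi,[B]\rangle,\qquad
\Psi=\frac{2A(\tau;z,mz)}{\sigma(2z)}-\frac1{\sigma(z)^2}.
\]
Let $\zeta=e^z$. Call a symmetric element of $\ZZ[\zeta^{\pm1}]$ \textit{quaternionic} if its coefficients at even powers of $\zeta$ are even. Such an element is the character of a virtual quaternionic representation of $SU(2)$. On a spin manifold of dimension $8j$ the Dirac operator twisted by a quaternionic bundle has even index. So it remains to prove that all coefficients of $\Psi$ are quaternionic.

A term $(a,w)$ of (\ref{eq:A}) contributes to $\Psi$ the series $-q^{aw}\Pi(\zeta^2)(\zeta^n-\zeta^{-n})/(\zeta-\zeta^{-1})$, where $n=a+mw$, with multiplicity $2$ if $a>mw$ and $1$ if $a=mw$. In the latter case $n$ is even, so only odd powers of $\zeta$ occur.

The rest of $\Psi$ is $(\Pi(\zeta^2)-\Pi(\zeta)^2)/t$, where $t=\zeta-2+\zeta^{-1}$. Write $\Pi(\zeta)=1+tQ(\zeta)$ with $Q\in\ZZ[t][[q]]$. Since $\zeta^2-2+\zeta^{-2}=t(t+4)$, this rest equals
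\[
(t+4)Q(\zeta^2)-2Q(\zeta)-tQ(\zeta)^2\equiv(\zeta+\zeta^{-1})\big(Q(\zeta^2)+Q(\zeta)^2\big)\mod2 .
\]
Modulo $2$ the series $Q(\zeta)^2$ contains only even powers of $\zeta$, so the right-hand side contains only odd ones.
\end{proof}

\subsection{Case of normal crossings}

Let $K$ be a closed oriented manifold of dimension $4k$, and let $\iota_j:B_j\to K$, $j=1,\dots,r$, be closed co-oriented submanifolds of codimension two that meet transversally. Denote by $d$ the largest number of them having a common point. Let $\xi_j$ be the associated line bundles on $K$, and put $c_j=c_1(\xi_j)|_{B_j}$ and $V=TK-\sum_j\xi_j$. Suppose that we are given types $\ep_j$ and classes $x_j\in H^2(B_j;\ZZ)$, such that
\[
V+\sum_j\ep_j\xi_j\ \text{ is spin},\qquad
p_1(V)=2\sum_j\iota_{j!}\hc_j,\qquad\text{where }\hc_j=x_j-\ep_jc_j/2 .
\]
For $r=1$ these conditions hold in the situation of Theorem \ref{th:main}(b).

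Choose radii $R_j>0$, and denote by $A_j,\tA_j,\vartheta_j,P_j,\rho_j$ the objects of Sections 2 and 4 attached to $B_j$. We modify one rank one factor at a time, as in the modification procedure of Kac and Wakimoto \cite{KW}, and let
\[
\tZ=\Big\langle\Phi(V)\prod_j\rho_j(u\tA_j),[K]\Big\rangle .
\]

\begin{theorem}
\begin{enumerate}
\item[(a)] The function $\tZ$ transforms with weight $2k$ and satisfies (\ref{eq:anomaly}) with
\[
S=\sum_j\Big\langle\vartheta_j(\tau;c_j,\hc_j)\ \iota_j^*\Big(\Phi(V)\prod_{l\neq j}\rho_l(u\tA_l)\Big),[B_j]\Big\rangle .
\]
\item[(b)] Its holomorphic part lies in $2^{-d}\ZZ[[q]]$. It is a polynomial of degree at most $d$ in the Taylor coefficients of the functions $A_j-1/u$, with quasimodular coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $e^{G_2p_1(V)}=\prod_j\rho_j(e^{2G_2uv})$, hence $\tZ=\langle\Theta(V)\prod_j\rho_j(P_j),[K]\rangle$. Now (a) follows from Theorem \ref{th:A}(a),(c).

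By Lemma \ref{lem:limit} the holomorphic part is obtained by replacing each $\tA_j$ by $A_j$. Since $\rho_j(uA_j)-1$ is a push-forward from $B_j$, a product of more than $d$ such classes with distinct $j$ vanishes. This gives the second claim of (b). For the first one, write
\[
uA_j=\frac{u/2}{\sinh(u/2)}\,e^{(1-\ep_j)u/2}+\frac u2\,C_j .
\]
By (\ref{eq:A}), each coefficient of the $q$-series $C_j$ is an integer linear combination of the $e^{au+wv}$ with $(a,w)\in\Gamma_{\ep_j}$. Expand the product over $j$. The term in which $C_j$ is chosen exactly for $j\in J$ is $2^{-|J|}$ times the value on $B_J=\bigcap_{j\in J}B_j$ of the class
\[
\hat A(TB_J)\ch\mathcal E(V)\prod_{l\notin J}e^{(1-\ep_l)\xi_l/2}\prod_{j\in J}C_j(c_j,\hc_j).
\]
As $w_2(B_J)\equiv\sum_{l\notin J}(1-\ep_l)\xi_l+\sum_{j\in J}\ep_jc_j$, this value is a series of indices of twisted spin$^c$ Dirac operators on $B_J$. Finally, $B_J$ is empty for $|J|>d$.
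\end{proof}

\end{document}
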